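\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{url}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Induced subgraphs of hypercubes:\\ Huang's theorem without eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a simpler proof of Huang's theorem that more than half of the vertices
of the $n$-dimensional cube always induce a subgraph of maximum degree at least
$\sqrt n$. We keep Huang's signs on the edges and discard the spectral part of
the argument. No eigenvector, rank or trace is computed. The only fact used
from linear algebra is that a homogeneous system with more unknowns than
equations has a nonzero solution.
\end{abstract}

\section{Introduction}

Write $Q^n$ for the graph on $\{0,1\}^n$ in which each vertex $x$ is joined to
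$x^1,\dots,x^n$, where $x^i$ is $x$ with its $i$th coordinate flipped. The
maximum degree of a graph $H$ is denoted by $\Delta(H)$. Chung, F\"uredi, Graham
and Seymour \cite{cfgs} showed in 1988 that $\Delta(H)$ is at least of order
$\log n$ whenever $H$ is induced by more than half of the vertices of $Q^n$, and
they gave an example with $\Delta(H)=\lceil\sqrt n\,\rceil$. In 2019, Huang
proved that their example is optimal.

\begin{theorem}[Huang \cite{huang}]\label{thm_main}
Let $n\ge1$, and let $H$ be an induced subgraph of $Q^n$ with at least
$2^{n-1}+1$ vertices. Then
$$\Delta(H)\ge\sqrt n.$$
If $n$ is a perfect square, equality holds for some $H$ with exactly
$2^{n-1}+1$ vertices.
\end{theorem}

By an equivalence of Gotsman and Linial \cite{gl}, it follows that the degree of
a boolean function is at most the square of its sensitivity. This settled the
Sensitivity Conjecture of Nisan and Szegedy \cite{ns}.

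Huang put signs on the edges of $Q^n$ so that the signed adjacency matrix $A$
satisfies $A^2=nI$. He then determined the spectrum of $A$ and applied Cauchy's
interlacing theorem. Ben-David \cite{bendavid} observed that a dimension count
can replace interlacing, and Knuth \cite{knuth} turned this into a one-page
proof, the simplest earlier one that we know. It has four steps.
\begin{enumerate}
\item[(1)] Define $A$ and check that $A^2=nI$.
\item[(2)] Construct $2^{n-1}$ vectors, and check that they are linearly
independent eigenvectors of $A$ with eigenvalue $\sqrt n$.
\item[(3)] Solve an underdetermined linear system to find a nonzero combination
of them that vanishes outside $H$.
\item[(4)] Apply the triangle inequality at its largest coordinate.
\end{enumerate}
There are also proofs in the language of exterior algebras \cite{karasev},
Clifford algebras \cite{mathews} and twisted convolution \cite{tao}. Laplante,
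Naserasr and Sunny \cite{lns} gave a proof by linear dependence, which also
yields information about vertices at distance two. A recent account is
\cite[Lemma 2.1]{llmy}. All of these proofs rest on having an eigenspace of
dimension $2^{n-1}$.

In this note we show that step (2) can be deleted. In place of an eigenvector,
we ask only for a nonzero function $f$ such that \emph{both $f$ and $Af$ vanish
outside $H$}. This problem has one unknown for each vertex inside $H$ and one
equation for each vertex outside, so the hypothesis of the theorem says exactly
that the unknowns outnumber the equations. Nothing about $A$ is needed to solve
it. The triangle inequality, applied twice, then gives $n\le\Delta(H)^2$. In
particular the proof never leaves the integers.

The signs and step (4) are due to Huang, and the use of a dimension count is due
to Ben-David. Restricting the supports of a function and its transform, and then
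bounding the transform twice, is a familiar pattern from uncertainty principles
\cite{ds,ww}. Our contribution is only the choice of $f$ and the resulting
removal of the eigenspace, which we have not seen in earlier proofs of
Theorem~\ref{thm_main}.

\section{Proof of the main theorem}

For $x\in\{0,1\}^n$ and $f:\{0,1\}^n\to\mathbb Q$, define
$$\sigma_i(x)=(-1)^{x_1+\dots+x_{i-1}},\qquad
(Af)(x)=\sum_{i=1}^n\sigma_i(x)f(x^i).$$
Thus $(Af)(x)$ is a signed sum of the values of $f$ at the neighbors of $x$.
This is Huang's matrix written in coordinates, as in \cite{llmy}.

\begin{lemma}\label{lem_square}
$A(Af)=nf$ for every $f$.
\end{lemma}

\begin{proof}
We have $A(Af)(x)=\sum_{i,j}\sigma_i(x)\,\sigma_j(x^i)\,f\bigl((x^i)^j\bigr)$.
Each of the $n$ terms with $i=j$ equals $f(x)$. For $i<j$, the terms $(i,j)$ and
$(j,i)$ cancel, since $\sigma_j(x^i)=-\sigma_j(x)$ while
$\sigma_i(x^j)=\sigma_i(x)$.
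\end{proof}

\begin{proof}[Proof of the inequality in Theorem \ref{thm_main}]
Choose $f\ne0$ such that both $f$ and $Af$ vanish outside $H$. This is possible
because we are imposing $2^n-|V(H)|<|V(H)|$ homogeneous linear equations on the
$|V(H)|$ values of $f$ on $H$. Let $x$ be a vertex where $|f|$ is largest, so
that $x\in V(H)$ and $f(x)\ne0$. Writing $N(\cdot)$ for neighborhoods in $H$, we
get
\begin{align*}
n|f(x)|=|A(Af)(x)|&\le\sum_{y\in N(x)}|(Af)(y)|\\
&\le\sum_{y\in N(x)}\,\sum_{z\in N(y)}|f(z)|\le\Delta(H)^2\,|f(x)|.
\end{align*}
Hence $\Delta(H)^2\ge n$.
\end{proof}

For completeness we also verify tightness, using the example of \cite{cfgs}.

\begin{proof}[Proof of tightness]
Let $n=k^2$, and split the coordinates into $k$ blocks of size $k$. Put $g(x)=1$
if $x$ is all ones on some block, and $g(x)=0$ otherwise. Let
$\chi(x)=(-1)^{x_1+\dots+x_n}$, and give $x$ the color
$c(x)=(-1)^{g(x)}\chi(x)$.

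Two adjacent vertices have the same color exactly when $g$ differs on them. If
$g(x)=1$, a flip that changes $g$ must lie in a fixed all-ones block. If
$g(x)=0$, it must flip the only zero of some block. In either case there are at
most $k$ such flips, so each color class induces a subgraph of maximum degree at
most $k$.

Since $\sum_x\chi(x)=0$, and the condition $g(x)=0$ excludes just the all-ones
pattern from each block,
$$\sum_x c(x)=2\sum_{x:\,g(x)=0}\chi(x)=2\bigl(-(-1)^k\bigr)^k=\pm2.$$
So the larger class has exactly $2^{n-1}+1$ vertices. By the inequality already
proved, the subgraph it induces has maximum degree exactly $k$.
\end{proof}

\noindent\textbf{Remark.} The same computation gives Huang's stronger statement
that the adjacency matrix $B$ of $H$ has largest eigenvalue
$\lambda_1(H)\ge\sqrt n$. Let $u$ be the restriction of $|f|$ to $V(H)$. The
first two inequalities in the proof hold at every vertex $x$ of $H$, and they
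say that $nu\le B^2u$ entrywise. As $B$ is symmetric and nonnegative, its norm
is $\lambda_1(H)$. Therefore
$n\|u\|_2^2\le\langle u,B^2u\rangle\le\lambda_1(H)^2\|u\|_2^2$.

\section{Concluding Remarks}

We close with three comments on what the proof does and does not need.

\begin{itemize}
\item Even the appeal to linear equations can be replaced by the pigeonhole
principle, as in Siegel's lemma. Suppose $H$ has $m$ vertices and misses $r<m$,
and fix an integer $M>(3n)^r$. There are $M^m$ functions $f$ that take values in
$\{1,\dots,M\}$ on $H$ and vanish elsewhere. For these functions, the
restriction of $Af$ to the $r$ missing vertices has at most
$(2nM+1)^r\le(3n)^rM^{m-1}<M^m$ possibilities. Two of the functions therefore
give the same restriction, and their difference is the required $f$.

\item The earlier proofs look for more than is needed. An eigenvector of $A$
that vanishes outside $H$ is one admissible choice of our $f$. Conversely, for
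any admissible $f$, at least one of $Af\pm\sqrt n\,f$ is such an eigenvector.
The two approaches thus have the same source, but the existence of $f$ is
immediate, whereas the eigenvector was obtained by first finding the dimension
of an eigenspace.

\item The signs remain essential to our argument. Without them, the function on
$Q^2$ with $f(00)=1$, $f(11)=-1$ and $f(01)=f(10)=0$ would satisfy $Af=0$. We do
not know a proof of Theorem~\ref{thm_main} that avoids the cancellation in
Lemma~\ref{lem_square}.
\end{itemize}

\end{document}
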